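\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Oo}{\mathbb{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PG}{\mathcal{PG}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
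\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Perturbed Gaussians from $q$-factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main $\PG$ theorem of Bar-Natan and van der Veen, which says that all structural
elements and maps of their ribbon Hopf algebra $\D$ have perturbed Gaussian generating functions.
Each generating function is written in closed form, to all orders in $\eps$, using only the $q$-binomial theorem
and the expansion of $[n]!/n!$ in $\log q$. The same two tools give the shape of the knot invariant $\bZ_\D$
and the polynomial bound on its computation, without Seifert surfaces.
\end{abstract}

\section{Introduction}

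The idea of this paper is to sum $q$-series by comparing $q$-factorials with ordinary factorials.
The ratio of the two is a power series in $\log q$ whose coefficients are polynomials of controlled degree, and a
polynomial inserted into an exponential series only multiplies the exponential by another polynomial.

To see this at work, set $q=e^h$, $[n]=\frac{1-q^n}{1-q}$ and $\gamma_n=[n]!/n!$, and take the sum that describes
the coproduct of an exponential in a quantum group:
\[
\sum_{i,j}\frac{[i+j]!}{[i]![j]!}\,\frac{u_1^iu_2^j}{(i+j)!}
=\sum_{i,j}\frac{\gamma_{i+j}}{\gamma_i\gamma_j}\,\frac{u_1^iu_2^j}{i!\,j!}.
\]
Here $\frac{\gamma_{i+j}}{\gamma_i\gamma_j}=1+\frac h2ij+\dots$, and the coefficient of $h^k$ is a polynomial of degree at
most $2k$ in $i,j$. So the sum is $(1+\frac h2u_1u_2+\dots)e^{u_1+u_2}$, where the coefficient of $h^k$ has degree at
most $2k$ in $u_1,u_2$. If $u_1,u_2$ are quadratic monomials, this is a perturbed Gaussian in the sense of
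Bar-Natan and van der Veen \cite{BV21}, and the degree bound is their weight condition.

The main $\PG$ theorem of \cite{BV21} asserts that every structural element and map of a version $\D$ of quantum
$\mathfrak{sl}_2$ is a perturbed Gaussian. Their proof, the only one we know of, rests on a contraction theorem,
closure of three categories under composition, and Faddeev's formula for the $q$-exponential. It finds the inverse $R$-matrix, the
pairing and the inverse antipodes by three recursions in $\eps$, and then assembles the product through the Drinfeld
double formula. We need none of these steps. Each generating function is a sum like the one above, with at most four
indices, see Theorem \ref{thm.main}. The one case that needs thought is the product, where left multiplication by a
generator splits into three $q$-commuting operators.

Trading $q$-binomials for binomials with polynomial corrections, and polynomials for derivatives, is an idea of
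Rozansky \cite{Ro98}, who applied it to the $R$-matrix acting on Verma modules. What we add is that it applies to the
whole Hopf algebra. Our state sum for knots follows his approach. Related uses of random walks and of MacMahon's
master theorem are found in \cite{LW01} and \cite{GW26}, and Bosch \cite{Bo24} has connected $\bZ_\D$ to Rozansky's
expansion. None of the results of these papers is assumed here.

Section \ref{sec.setting} fixes the definitions and Section \ref{sec.main} contains the whole proof of the main
theorem. Section \ref{sec.knots} is an application. There we reprove the structure theorem and the complexity bound for
$\bZ_\D$ from \cite{BV21}, along with a vanishing theorem of Becerra \cite{Be23}. We do not revisit the genus bound or
the Whitehead double criterion.

\section{The algebra $\D$ and its generating functions}
\label{sec.setting}

We keep the conventions of \cite{BV21}. Boldface letters belong to $\D$, italic letters commute, and subscripts label
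tensor factors. Put
\[
h=\eps\hbar,\qquad q=e^h,\qquad A=e^{-\eps\hbar a}=q^{-a},\qquad B=e^{-\hbar b},\qquad \Aa=e^\alpha .
\]
The algebra $\D$ over $\Q[\eps][[\hbar]]$ has generators $\by,\bb,\ba,\bx$. Writing monomials in this order gives an
isomorphism of modules $\Oo:\Q[\eps,y,b,a,x][[\hbar]]\to\D$. The relations are $[\ba,\bb]=0$ and, for any function $g$,
\begin{equation}
\label{eq.rel}
\begin{gathered}
g(\bb,\ba)\,\by=\by\,g(\bb-\eps,\ba-1),\qquad \bx\,g(\bb,\ba)=g(\bb-\eps,\ba-1)\,\bx,\\
\bx\by=q\,\by\bx+\frac{1-\bA\bB}{\hbar}.
\end{gathered}
\end{equation}
In particular $\bA\by=q\by\bA$ and $\bx\bA=q\bA\bx$, and the same holds for $\bB$. The elements $\bb,\ba$ are
primitive, the co-unit $\varepsilon$ kills the generators, and
\[
\bD(\by)=\by_2+\by_1\bB_2,\quad \bD(\bx)=\bx_2+\bx_1\bA_2,\quad \bS(\by)=-\by\bB^{-1},\quad \bS(\bx)=-\bx\bA^{-1}.
\]
The $R$-matrix, the spinner, the Drinfeld element and the ribbon element are
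\[
\bR_{12}=\sum_m\frac{\hbar^m}{[m]!}\,\by_1^m e^{\hbar\bb_1\ba_2}\bx_2^m,\qquad \bC=(\bA\bB)^{\frac12},\qquad
\bu=\sum\bS(\bR'')\bR',\qquad \bv=\bC^{-1}\bu,
\]
where $\bR=\sum\bR'\otimes\bR''$. The pairing between the two halves of $\D$ is
\[
\boldsymbol\pi(\ba^n\bx^m,\by^{m'}\bb^{n'})=\delta_{m,m'}\delta_{n,n'}\,\frac{n!\,[m]!}{\hbar^{m+n}}.
\]
These are the data that the main theorem is about. Besides them we use only the following identities, valid in any
ribbon Hopf algebra \cite[Chapters VIII and XIV]{Ka95}:
\begin{equation}
\label{eq.ribbon}
\begin{gathered}
\bR^{-1}=\sum\bS(\bR')\otimes\bR'',\qquad \bu^{-1}=\sum\bS^{-1}(\bR'')\bS(\bR'),\\
\bS^2(\bz)=\bC\bz\bC^{-1},\qquad \bS(\bC)=\bC^{-1},\qquad \bS(\bv)=\bv .
\end{gathered}
\end{equation}

The generating function of a linear map $\mathbf f:\D^{\otimes J}\to\D^{\otimes K}$ is
\[
\G(f)=\Oo^{-1}\mathbf f\Big(\prod_{j\in J}e^{\eta_j\by_j}e^{\beta_j\bb_j}e^{\alpha_j\ba_j}e^{\xi_j\bx_j}\Big),
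\]
and likewise for the pairing. An element is a map with $J=\emptyset$, and we write $R=\Oo^{-1}\bR$ and so on.

\begin{definition}{\bf(Perturbed Gaussians \cite[Section 6]{BV21})}\\
\label{def.PG}
Give monomials two additive weights, both zero on $\Aa$ and $B$:
\[
\begin{array}{c|cccccccccc}
 & y&\eta&b&\beta&a&\alpha&x&\xi&\eps&\hbar\\ \hline
\wh&1&-1&1&-1&0&0&0&0&1&-1\\
\wt&1&1&0&2&2&0&1&1&-4&0
\end{array}
\]
Let $\Lambda=\Q[\Aa_J^{\pm1},B_K^{\pm\frac12},\hbar^{\pm1}]$. Consider the series $Pe^G$ such that:
\begin{enumerate}
\item $\wh=0$ on all monomials of $P$ and $G$.
\item $\wt=2$ on all monomials of $G$, and $\wt\le0$ on all monomials of $P$.
\item $G$ is the sum of a bilinear form in $(\beta_J,a_K)$ and $(b_K,\alpha_J)$ over $\Q[\hbar^{\pm1}]$ and a bilinear
form in $(y_K,\xi_J)$ and $(\eta_J,x_K)$ over $\Lambda$.
\item $P=\sum_kP_k\eps^k$, with $P_k$ a polynomial over $\Lambda$ in $y_K,b_K,a_K,x_K,\eta_J,\beta_J,\alpha_J,\xi_J$.
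\end{enumerate}
Such a series is in $\PG^\pm(J,K)$ if, at each order in $\eps$, it is a power series in the variables
$\eta,\beta,\alpha,\xi$ whose coefficients are polynomials in $y,b,a,x,B^{\pm\frac12},\hbar^{\pm1}$. It is in
$\PG^+(J,K)$ if moreover it has no negative powers of $\hbar$. It is in $\PG(J,K)$ if $P$ and $G$ are written
without $\hbar^{-1}$.
\end{definition}

In \cite{BV21} the class $\PG$ also admits rational functions of $\Aa$ and $B^{\frac12}$, which we will not need.
Negative powers of $\hbar$ in $\PG^+$ are counted after expanding $B=e^{-\hbar b}$, so $(1-B)/\hbar$ has none. This
reading is forced, since by \eqref{eq.rel} that term occurs in the product.

\section{Closed formulas for the generating functions}
\label{sec.main}

\begin{theorem}{\bf(Main $\PG$ theorem)}
\label{thm.main}
\begin{enumerate}
\item $R_{12}^{\pm1}\in\PG(\emptyset,\{1,2\})$ and $v_1^{\pm1},C_1^{\pm1}\in\PG(\emptyset,\{1\})$.
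\item The generating functions of the product, the coproduct, the antipode and the co-unit of $\D$ are in $\PG^+$. So is
that of the inverse antipode.
\item The generating function of the pairing is in $\PG^\pm(\{1,2\},\emptyset)$.
\end{enumerate}
\end{theorem}

The proof takes two lemmas. The first makes the example from the introduction precise.

\begin{definition}{\bf(Tame series)}\\
A series $f=\sum_{k\ge0}f_kh^k$ is {\bf tame} if each $f_k$ is a polynomial over $\Q$ of total degree at most $2k$ in
some indices $n=(n_1,\dots,n_d)$ and some parameters. For $u=(u_1,\dots,u_d)$ set
\[
\Phi(f;u)=\sum_{n\in\N^d}f(n)\,\frac{u_1^{n_1}\cdots u_d^{n_d}}{n_1!\cdots n_d!}.
\]
\end{definition}

\begin{lemma}{\bf(Summing tame series)}
\label{lem.tame}
\begin{enumerate}
\item Products of tame series are tame. The series $q^Q$ is tame for any polynomial $Q$ of degree at most $2$, and
$\gamma_L^{\pm1}$ is tame for any sum $L$ of indices.
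\item If $f$ is tame then $\Phi(f;u)=\hat f\,e^{u_1+\dots+u_d}$, where $\hat f$ is tame in $u$ and the parameters.
\end{enumerate}
\end{lemma}
\begin{proof}
Degrees add under multiplication, so tame series form a ring and $e^f$ is tame whenever $f$ is tame with $f_0=0$. This
covers $q^Q=e^{hQ}$. Write $\log\frac{e^t-1}{t}=\sum_{k\ge1}c_kt^k$. Then $\log\frac{[j]}{j}=\sum_kc_k(j^k-1)h^k$, so
\[
\log\gamma_n=\sum_{k\ge1}c_k\,(1^k+2^k+\dots+n^k-n)\,h^k .
\]
The bracket is a polynomial in $n$ of degree $k+1\le2k$. This proves part 1.

For part 2, expand each $f_k$ in products of falling factorials of the indices. The classical identity
$\sum_nn(n-1)\cdots(n-p+1)\frac{u^n}{n!}=u^pe^u$ shows that $\hat f$ is obtained by replacing each falling factorial of
$n_i$ by the power of $u_i$ of the same degree.
\end{proof}

The second lemma is a form of the standard formula for commuting powers of the generators of quantum $\mathfrak{sl}_2$
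\cite[Chapter 1]{Ja96}. We derive it from the $q$-binomial theorem \cite[Section IV.2]{Ka95}:
\begin{equation}
\label{eq.qbin}
VU=qUV\quad\Longrightarrow\quad (U+V)^m=\sum_{j+r=m}\frac{[m]!}{[j]![r]!}\,U^jV^r .
\end{equation}

\begin{lemma}{\bf(Reordering)}\\
\label{lem.reorder}
Summing over all $i,j,r,s\ge0$ with $j+r+s=m$ and $i+r+s=n$, we have
\[
\frac{\bx^m\by^n}{m!\,n!}=\sum\mu\,\frac{\by^i(-\bA\bB)^s\bx^j}{i!\,j!\,r!\,s!\,\hbar^{r+s}},
\qquad\text{where}\quad
\mu=\frac{\gamma_m\gamma_n}{\gamma_i\gamma_j\gamma_r\gamma_s}\,q^{ij+js+si+\binom s2}.
\]
\end{lemma}
\begin{proof}
Induction on $n$ using \eqref{eq.rel} gives
$\bx\by^n=q^n\by^n\bx+\frac{[n]}{\hbar}\by^{n-1}(1-q^{n-1}\bA\bB)$. So left multiplication by $\bx$ on
$\D[\hbar^{-1}]$ is $W+U+V$, where for an ordered monomial $\bg$ in $\bb,\ba,\bx$ we set
\[
U(\by^n\bg)=q^n\by^n\bx\bg,\qquad V(\by^n\bg)=\frac{[n]}{\hbar}\by^{n-1}\bg,\qquad
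W(\by^n\bg)=-\frac{[n]}{\hbar}q^{n-1}\by^{n-1}\bA\bB\bg .
\]
These formulas show that $VU=qUV$ and $VW=qWV$. Since $\bx\bA\bB=q^2\bA\bB\bx$, they also give $UW=qWU$. Two
applications of \eqref{eq.qbin} now yield
\[
\bx^m\by^n=\sum_{s+j+r=m}\frac{[m]!}{[s]![j]![r]!}\,W^sU^jV^r(\by^n).
\]
A term vanishes unless $i=n-r-s\ge0$, and in that case
\[
W^sU^jV^r(\by^n)=\frac{[n]!}{[i]!\,\hbar^{r+s}}\;q^{j(i+s)}\,q^{i+(i+1)+\dots+(i+s-1)}\;\by^i(-\bA\bB)^s\bx^j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We write each generating function as $e^{G_0}\Phi(f;u)$, up to a factor $B^{\pm\frac12}$. The parameters in $f$ will be
the variables $a$ and $\bar\beta=\beta/\hbar$, which enter through $A=q^{-a}$ and $e^{\eps\beta}=q^{\bar\beta}$. In each
formula the indices are matched with the entries of $u$ in the order $i,j,r,s$. A single index is called $m$.

\medskip\noindent{\bf Product.}
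We have to put in order
\[
e^{\eta_1\by}e^{\beta_1\bb+\alpha_1\ba}\;e^{\xi_1\bx}e^{\eta_2\by}\;e^{\beta_2\bb+\alpha_2\ba}e^{\xi_2\bx}.
\]
Apply Lemma \ref{lem.reorder} to the two middle factors. By \eqref{eq.rel}, moving $\by^i$ to the left produces the
factor $\Aa_1^{-i}q^{-i\bar\beta_1}$ and moving $\bx^j$ to the right produces $\Aa_2^{-j}q^{-j\bar\beta_2}$. Hence
\begin{multline*}
\G(m)=e^{y\eta_1+(\beta_1+\beta_2)b+(\alpha_1+\alpha_2)a+\xi_2x}\\
\times\Phi\Big(\mu\,q^{-sa-i\bar\beta_1-j\bar\beta_2};\ \frac{y\eta_2}{\Aa_1},\ \frac{\xi_1x}{\Aa_2},\
\frac{\xi_1\eta_2}{\hbar},\ -\frac{B\xi_1\eta_2}{\hbar}\Big).
\end{multline*}

\noindent{\bf Coproduct and co-unit.}
By \eqref{eq.qbin},
\[
\bD(\by)^n=\sum_{i+j=n}\frac{[n]!}{[i]![j]!}\,\by_2^j(\by_1\bB_2)^i,\qquad
\bD(\bx)^m=\sum_{r+s=m}\frac{[m]!}{[r]![s]!}\,(\bx_1\bA_2)^r\bx_2^s .
\]
So the coproduct of $\by^ne^{\beta\bb+\alpha\ba}\bx^m$ is already in order, and
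\[
\G(\Delta)=e^{\beta(b_1+b_2)+\alpha(a_1+a_2)}\,
\Phi\Big(\frac{\gamma_{i+j}\gamma_{r+s}}{\gamma_i\gamma_j\gamma_r\gamma_s}\,q^{-ra_2};\ B_2y_1\eta,\ y_2\eta,\ \xi x_1,\ \xi x_2\Big).
\]
For the co-unit we have $\G(\varepsilon)=1$.

\medskip\noindent{\bf Antipode.}
By \eqref{eq.rel}, $\bS(\bx)^m=(-1)^mq^{-\binom{m+1}2}\bA^{-m}\bx^m$ and $\bS(\by)^n=(-1)^nq^{-\binom n2}\by^n\bB^{-n}$.
Therefore
\[
\bS(\by^ne^{\beta\bb+\alpha\ba}\bx^m)=(-1)^{m+n}\Aa^m\,q^{m\bar\beta-\binom{m+1}2-\binom n2}\,
\bA^{-m}e^{-\beta\bb-\alpha\ba}\;\bx^m\by^n\;\bB^{-n}.
\]
Apply Lemma \ref{lem.reorder} to $\bx^m\by^n$. Moving $\by^i$ to the left produces $\Aa^iq^{i\bar\beta-mi}$ and moving
$\bx^j$ to the right produces $q^{-nj}$. With $m=j+r+s$ and $n=i+r+s$ we get
\begin{gather*}
\G(S)=e^{-\beta b-\alpha a}\,\Phi\Big(\nu;\ -\frac{\Aa y\eta}{B},\ -\Aa\xi x,\ \frac{\Aa\xi\eta}{\hbar B},\ -\frac{\Aa\xi\eta}{\hbar}\Big),\\
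\nu=\mu\,q^{(m-s)a+(m+i)\bar\beta-mi-nj-\binom{m+1}2-\binom n2}.
\end{gather*}
Since $\bS^2$ multiplies $\by^ng(\bb,\ba)\bx^m$ by $q^{n-m}$, the formula for $\G(S^{-1})$ is the same with $q^{m-n}\nu$ in
place of $\nu$.

\medskip\noindent{\bf $R$-matrix, spinner and pairing.}
Applying $\bS$ to the first factor of $\bR$ gives
\begin{equation}
\label{eq.Rinv}
\bR_{12}^{-1}=\sum_m\frac{\hbar^m}{[m]!}\,e^{-\hbar\bb_1\ba_2}\,\bS(\by)_1^m\,\bx_2^m
=\sum_m\frac{(-\hbar)^mq^{-\binom m2}}{[m]!}\,\by_1^m\bB_1^{-m}e^{-\hbar\bb_1\ba_2}\bA_2^{-m}\bx_2^m .
\end{equation}
From this and the definitions we read off
\begin{align*}
R_{12}&=e^{\hbar b_1a_2}\,\Phi\big(\gamma_m^{-1};\ \hbar y_1x_2\big),&
R_{12}^{-1}&=e^{-\hbar b_1a_2}\,\Phi\big(\gamma_m^{-1}q^{ma_2-\binom m2};\ -\hbar B_1^{-1}y_1x_2\big),\\
C^{\pm1}&=B^{\pm\frac12}q^{\mp\frac a2},&
\G(\pi)&=e^{\alpha_1\beta_2/\hbar}\,\Phi\big(\gamma_m;\ \xi_1\eta_2/\hbar\big).
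\end{align*}

\noindent{\bf Ribbon element.}
By \eqref{eq.ribbon},
\[
\bv=\bS(\bu)\bC=\sum\bS(\bR')\,\bC\,\bR'',\qquad \bv^{-1}=\bC^{-1}\bS(\bu^{-1})=\sum\bR'\,\bC^{-1}\,\bR''.
\]
The first factor of $\bR^{\pm1}$ involves only $\by,\bb$ and the second only $\ba,\bx$, so these products are already in
order. Thus $v^{\pm1}$ is the commutative product of $C^{\pm1}$ and $R_{12}^{\mp1}$, with the subscripts erased.

\medskip\noindent{\bf Conclusion.}
In every case $f$ is tame by part 1 of Lemma \ref{lem.tame}. By part 2 the generating function is $Pe^G$, where
$G=G_0+u_1+\dots+u_d$ and $P=\hat f$, up to the factor $B^{\pm\frac12}$. The displayed formulas show that $G$ has the
bilinear form required in Definition \ref{def.PG}. They also show that each term of $G$ and each parameter has $\wh=0$
and $\wt=2$. The term of order $\eps^k$ in $\hat f$ is $h^k$ times a polynomial of degree at most $2k$ in the $u_i$ and the
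parameters. Since $\wh(h)=0$ and $\wt(h)=-4$, its monomials have $\wh=0$ and $\wt\le-4k+2\cdot2k=0$. So conditions
1--4 hold.

For the elements, no $\hbar^{-1}$ occurs in $P$ or $G$, so they are in $\PG$. For the maps, every term of $G$ contains
one of $\eta,\beta,\alpha,\xi$, so they are in $\PG^\pm$. Finally, the Hopf operations take values in tensor powers of
$\D$, so their generating functions have no negative powers of $\hbar$ and are in $\PG^+$.
\end{proof}

\section{Consequences for the knot invariant $\bZ_\D$}
\label{sec.knots}

Draw a $0$-framed knot $K$ as a long knot with $n$ crossings and writhe $0$, with both ends and all crossings pointing
upwards. Number the edges $0,\dots,2n$ along the knot. Place $\bR^{\pm1}$ on each crossing of sign $\pm$, with the first
factor on the overpass, and place $\bC^{\rot(e)}$ on each edge $e$, where $\rot(e)$ is its rotation number. The product
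of these factors along the knot, written from left to right, is the universal invariant $\bZ_\D(K)$. As for any ribbon
Hopf algebra, it is a central element that depends only on $K$ \cite[Proposition 8.2]{Ha06}.

Let $\Delta_K$ be the Alexander polynomial, normalized by $\Delta_K(T)=\Delta_K(T^{-1})$ and $\Delta_K(1)=1$. Following
\cite{BV21}, set
\[
\bT=\bB\bA^{-1},\qquad
\bw=\by\bA^{-1}\bx+\frac{q\bA^{-1}+\bB-\frac12(1+\bT)(q+1)}{\hbar(q-1)} .
\]

\begin{theorem}{\bf(Structure of $\bZ_\D$)}\\
\label{thm.struct}
There are Laurent polynomials $\rho_{k,j}\in\Q[T^{\pm1}]$ such that
\[
\bZ_\D(K)=\frac1{\Delta_K(\bT)}\exp\Big(\sum_{k\ge1}\eps^k\sum_{j=0}^k\hbar^{k+j}\rho_{k,j}(\bT)\frac{\bw^j}{\Delta_K(\bT)^{2k-j}}\Big).
\]
Moreover $\rho_{1,1}=\frac{2T}{1-T}\Delta_K'(T)$.
\end{theorem}

We have written out the powers of $\hbar$, which are dictated by $\wh=0$. In \cite{BV21} the inner sum runs up to $2k$.
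That it stops at $k$ was conjectured there and proved in \cite{Be23}. The coefficient ring is printed as
$\Z[T^{\pm1}]$ in \cite{BV21}, but it has to be $\Q[T^{\pm1}]$, as in \cite{Be23}. We give an example after the proof.

\begin{theorem}{\bf(Complexity)}\\
\label{thm.comp}
Fix $\kappa\ge0$. Suppose the diagram is built from its crossings by disjoint unions and merges of strands, and no
intermediate tangle has more than $\omega$ strands. Then $\bZ_\D(K)$ can be computed modulo $\eps^{\kappa+1}$ in
$O(\omega^{4\kappa}n^2)$ arithmetic operations if $\kappa\ge1$, and in $O(\omega^2n^2)$ if $\kappa=0$. In particular
$O(n^{2\kappa+2})$ and $O(n^3)$ operations suffice, respectively.
\end{theorem}

As in \cite{BV21}, operations are counted without regard to the size of the numbers. The bounds given there have an
additional factor $\log n$.

\subsection{The Verma module}

The left ideal $\D\bx$ is stable under right multiplication by $\bb$ and $\ba$. So $\D/\D\bx$ is a $\D$-module over the
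ring of scalars $\Q[\eps,b,a][[\hbar]]$, with topological basis $\ket k=\by^k+\D\bx$. We have
\[
\by\ket k=\ket{k+1},\quad g(\bb,\ba)\ket k=g(b-\eps k,a-k)\ket k,\quad
\bx\ket k=\frac{[k]}\hbar(1-q^{k-1}AB)\ket{k-1}.
\]
Put $T=BA^{-1}$ and $Y=q^{-1}AB$, and define
\[
\bsig=\bT^{-1}\Big((q^{\frac12}-q^{-\frac12})\hbar\bw+\tfrac12(q^{\frac12}+q^{-\frac12})(1+\bT)\Big)^2-2 .
\]

\begin{lemma}{\bf(Central elements as scalars)}
\label{lem.verma}
\begin{enumerate}
\item A central element $\bz$ acts as a scalar $\chi(\bz)$, and $\chi$ is an injective homomorphism.
\item $\bT$ and $\bw$ are central, and $\chi(\bsig)=Y+Y^{-1}$.
\item If $\chi(\bz)=F(Y,h)$ with $F\in\Q[[Y-1,h]]$, then $F(Y,h)=F(Y^{-1},h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module is faithful. Indeed, if $j$ is the least power of $\bx$ in a nonzero element
$\sum\by^ig_{ij'}(\bb,\ba)\bx^{j'}$, then this element sends $\ket j$ to a nonzero multiple of $\sum_ig_{ij}(b,a)\ket i$.
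A central $\bz$ commutes with $\ba$, so $\bz\ket0=\chi(\bz)\ket0$ for some scalar. It commutes with $\by$, so it acts by
that scalar on every $\ket k$. This proves part 1.

The formulas for the action give $\bT\ket k=T\ket k$ and
\[
\hbar(q-1)\bw\ket k=\big(qA^{-1}+B-\tfrac12(1+T)(q+1)\big)\ket k .
\]
So both elements are central by faithfulness, and $\chi(\bsig)=(qA^{-1}+B)^2/(qT)-2=Y+Y^{-1}$.

For part 3 take $k\ge1$ and specialize to $a=0$, $b=\eps(k-1)$. Then $Y=q^{-k}$ and $\bx\ket k=0$. Since $\bz$ equals
$\Oo(\chi(\bz))$ modulo $\D\bx$, it acts on $\ket k$ by the value of $\chi(\bz)$ at $(b-\eps k,a-k)$, where $Y=q^k$. So
$F(q^{-k},h)=F(q^k,h)$. Each homogeneous part of $F(e^\tau,h)-F(e^{-\tau},h)$ thus vanishes on infinitely many lines
$\tau=kh$, and is zero.
\end{proof}

\subsection{Summing over states}

Attach four variables $u_0,u_1,u_2,u_3$ to each crossing. If the overpass leads from edge $e$ to $e+1$ and the underpass
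from $e'$ to $e'+1$, put
\begin{equation}
\label{eq.M}
M_{e+1,e}=u_0,\qquad M_{e'+1,e'}=u_1,\qquad M_{e'+1,e}=u_2+u_3 .
\end{equation}
Let $M$ be the matrix indexed by the inner edges $1,\dots,2n-1$ with these entries and zeros elsewhere. A superscript
$\circ$ denotes the specialization
\[
(u_0,u_1,u_2,u_3)^\circ=
\begin{cases}(1,\,Y,\,1,\,-Y)&\text{at a positive crossing,}\\ (1,\,Y^{-1},\,-Y^{-1},\,1)&\text{at a negative crossing.}\end{cases}
\]
Let $\theta$ be the list of all Euler operators $u_p\partial_{u_p}$, and let $\varrho=\sum_e\rot(e)$.

\begin{lemma}{\bf(The invariant as a derivative of a determinant)}\\
\label{lem.state}
There is a tame series $f_c=1+O(h)$ in four indices for each crossing $c$, such that with $f=\prod_cf_c$
\[
\chi(\bZ_\D(K))=(qY)^{\varrho/2}\Big[f(\theta)\frac1{\det(1-M)}\Big]^\circ .
\]
\end{lemma}
\begin{proof}
Write $m=r+s$ and $j=l+m$. The terms of Lemma \ref{lem.reorder} that are free of $\bx$ give
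\[
\frac{\hbar^m\bx^m}{[m]!}\ket j=\sum_{r+s=m}\frac{[j]!}{[l]![r]![s]!}\,q^{sl+\binom s2+s}(-Y)^s\ket l .
\]
Insert this into $\bR$ and into \eqref{eq.Rinv}, and use $e^{\hbar(b-\eps i)(a-l)}=e^{\hbar ab}A^{i-l}(qY)^lq^{il}$. The
result is
\[
\bR^{\pm1}\,\ket i\otimes\ket j=\sum_{l+r+s=j}\big(e^{\hbar ab}A^{i-l}\big)^{\pm1}f_\pm\,
\frac{j!}{l!\,r!\,s!}\big(u_0^iu_1^lu_2^ru_3^s\big)^\circ\;\ket{i+m}\otimes\ket l,
\]
where
\[
f_+=\frac{\gamma_j}{\gamma_l\gamma_r\gamma_s}\,q^{sl+\binom s2+s+il+l},\qquad
f_-=\frac{\gamma_j}{\gamma_l\gamma_r\gamma_s}\,q^{sl+\binom s2+s-il-j-m(i+l)-\binom m2}.
\]
Also $\bC\ket k=(qY)^{\frac12}q^k\ket k$. In the notation of \eqref{eq.M} set
$f_c=f_\pm\,q^{i\,\rot(e+1)+j\,\rot(e'+1)}$. This is tame in $i,l,r,s$ by Lemma \ref{lem.tame}.

The coefficient of $\ket0$ in $\bZ_\D(K)\ket0$ is now a sum over states. A state chooses $(i,l,r,s)$ at each crossing, and
thereby labels the edges $e+1,\,e'+1,\,e,\,e'$ by $i,\,j,\,i+m,\,l$. The two labels of each inner edge must agree, and the
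edges $0$ and $2n$ must have label $0$.

The factors $e^{\pm\hbar ab}$ cancel because the writhe is $0$. The powers of $A$ cancel by planarity, as follows.
Number the regions of the diagram so that the number goes up by one from the left side of an edge to its right side.
Weight the label of each edge by the number of the region on its left. At a crossing, the weighted labels of the two upper
edges minus those of the two lower edges add up to the upper right label minus the lower right label. This is
$\pm(i-l)$. The sum over all crossings is zero, since each inner edge is counted once with each sign.

For a labelling $\ell$ of the inner edges, let $W_\ell(u)$ be the sum of
$\prod_c\frac{j!}{l!r!s!}u_0^iu_1^lu_2^ru_3^s$ over the states with labels $\ell$. Since $f(\theta)$ multiplies the
monomial of a state by the value of $f$ on that state, we have shown that
\[
\chi(\bZ_\D(K))=(qY)^{\varrho/2}\sum_\ell[f(\theta)W_\ell]^\circ .
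\]
By the multinomial theorem, $W_\ell$ is the coefficient of $\prod_ep_e^{\ell_e}$ in
$\prod_e(\sum_{e'}M_{ee'}p_{e'})^{\ell_e}$. MacMahon's master theorem \cite{Ma15} states that for any square matrix over a
commutative ring these coefficients satisfy
\[
\det(1-\lambda M)\sum_\ell\lambda^{|\ell|}W_\ell=1 .
\]
To set $\lambda=1$, let $I\subset\Q[u]$ be the ideal generated by the sums $u_2+u_3$. Walking along the knot shows that
the numbers $m$ at the crossings determine $\ell$, and $W_\ell$ is divisible by the product of the $(u_2+u_3)^m$. So modulo
any power of $I$ only finitely many $W_\ell$ are nonzero, and $\sum_\ell W_\ell=\det(1-M)^{-1}$ in the $I$-adic
completion. The Euler operators map $I^{k+1}$ into $I^k$, and $\circ$ maps $I$ into $(Y-1)$. So both commute with this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.struct}]
Take the Wirtinger presentation of the group of the long knot, with a generator for each edge and a relation for each
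overpass and underpass. The generator of edge $2n$ occurs only in the last relation, so both may be dropped. The
abelianized Fox matrix of what remains, with column $0$ deleted, is $1-M^\circ$. Hence
$\det(1-M^\circ)=\pm Y^t\Delta_K(Y)$ for some integer $t$ \cite[Chapter 11]{Li97}. The sign is $+$, because $M^\circ$ is
strictly triangular at $Y=1$.

The coefficient of $h^k$ in $q^{\varrho/2}f(\theta)$ is a differential operator of order at most $2k$ with polynomial
coefficients. So Lemma \ref{lem.state} gives
\begin{equation}
\label{eq.F}
\chi(\bZ_\D(K))=\frac{Y^{\varrho/2-t}}{\Delta_K(Y)}\Big(1+\sum_{k\ge1}h^k\frac{p_k(Y)}{\Delta_K(Y)^{2k}}\Big),\qquad p_k\in\Q[Y^{\pm1}].
\end{equation}
By part 3 of Lemma \ref{lem.verma}, $t=\varrho/2$ and $p_k(Y)=p_k(Y^{-1})$. So $\Delta_K$ and $p_k$ are polynomials
$\tilde\Delta$ and $\tilde p_k$ in $Y+Y^{-1}$. By parts 1 and 2,
\begin{equation}
\label{eq.Z}
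\bZ_\D(K)=\frac1{\tilde\Delta(\bsig)}\Big(1+\sum_{k\ge1}h^k\frac{\tilde p_k(\bsig)}{\tilde\Delta(\bsig)^{2k}}\Big).
\end{equation}

It remains to expand $\bsig$. Put $\mathbf W=\eps\hbar^2\bw$ and $\delta=\Delta_K(\bT)$. By its definition, $\bsig$ is a
power series in $\mathbf W$ and $h$ over $\Q[\bT^{\pm1}]$, which begins
\[
\bsig=\bT+\bT^{-1}+2(1+\bT^{-1})\mathbf W+\dots
\]
Let $\mathfrak m$ be the set of power series over $\Q[\bT^{\pm1}]$ in $\mathbf W/\delta$ and $h/\delta^2$ without constant
term. Then $\bsig\in\bT+\bT^{-1}+\delta\mathfrak m$, so $\tilde\Delta(\bsig)\in\delta(1+\mathfrak m)$. Now \eqref{eq.Z} shows
that $\delta\,\bZ_\D(K)\in1+\mathfrak m$, and so its logarithm is in $\mathfrak m$. This is the asserted formula, because
\[
(\mathbf W/\delta)^j(h/\delta^2)^{k-j}=\eps^k\hbar^{k+j}\bw^j/\delta^{2k-j}.
\]
The coefficient of $\mathbf W/\delta$ in the logarithm is
$\rho_{1,1}=-2(1+T^{-1})\tilde\Delta'(T+T^{-1})=\frac{2T}{1-T}\Delta_K'(T)$.
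\end{proof}

The $\rho_{k,j}$ are unique, since $\hbar\chi(\bw)=(1-T)(a+\frac12)$ modulo $\eps$. For the trefoil
$\tilde\Delta(\sigma)=\sigma-1$, which becomes $1+4W+W^2$ at $T=1$, $h=0$. So $\rho_{3,3}(1)$ is the coefficient of $W^3$ in
$-\log(1+4W+W^2)$. It equals $-\frac{52}3$, which is why rational coefficients are needed.

\subsection{Counting operations}

\begin{proof}[Proof of Theorem \ref{thm.comp}]
We work modulo $h^{\kappa+1}$. For $k\le\kappa$ the exponents of $\Delta_K$ and of $p_k$ in \eqref{eq.F} are $O(n)$. So
$O(n^2)$ operations recover these polynomials from their values at $O(n)$ points, and then the $\rho_{k,j}$ from
\eqref{eq.Z}. It therefore suffices to evaluate $\det(1-M^\circ)$ and $[f(\theta)\det(1-M)^{-1}]^\circ$ at one integer
$Y\ge3$ in $O(n\omega^{\max(2,4\kappa)})$ operations. No principal minor of $1-M^\circ$ vanishes at such an integer.
Indeed, the minor is in $\Z[Y^{\pm1}]$ and equals $1$ at $Y=1$, so it is congruent to $1$ modulo $Y-1$.

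To each intermediate tangle $L$ we attach a function $d(u)$ and a matrix $N(u)$, with a row for the last edge and a column
for the first edge of each strand. For a crossing, $d=1$ and $N$ is the block \eqref{eq.M}. Under disjoint union the $d$
multiply and the $N$ form a block sum. Merging along the edge $e$ deletes row and column $e$ and sets
\[
d'=d\,(1-N_{ee}),\qquad N'_{gg'}=N_{gg'}+\frac{N_{ge}N_{eg'}}{1-N_{ee}} .
\]
This rule, familiar from \cite{BS13}, is Gaussian elimination. So $d$ is the principal minor of $1-M$ on the edges merged
so far. In particular all denominators are nonzero at $u^\circ$, and at the end $d=\det(1-M)$.

Along with $d^\circ$ and $N^\circ$ we store the moments
\[
\langle\varphi\rangle_L=\Big[\Big(\prod_{c\in L}f_c(\theta)\Big)\frac\varphi d\Big]^\circ
\]
of the $O(\omega^{4\kappa})$ monomials $\varphi$ of degree at most $2\kappa$ in the entries of $N-N^\circ$. By tameness the
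operator in this formula has order at most $2\kappa$. So the moment of any function of $N$ that is regular at $N^\circ$
depends only on its Taylor polynomial of degree $2\kappa$.

Under a disjoint union, each new moment is zero or a product of two old ones. Under a merge, the new moment of
$\varphi(N'-N'^\circ)$ is the old moment of $\varphi(N'-N'^\circ)/(1-N_{ee})$. This function involves at most $6\kappa+1$
entries of $N$, so its moment is a combination of boundedly many stored ones and takes $O(1)$ operations. Each of the
$O(n)$ steps thus costs $O(\omega^2+\omega^{4\kappa})$, and at the end $\langle1\rangle$ is the value we want.

Finally, a planar graph with $n$ vertices can be cut into two parts of at most $2n/3$ vertices by removing $O(\sqrt n)$
vertices \cite{LT79}. Applying this recursively orders the crossings so that each initial segment is joined to the rest by
$O(\sqrt n)$ edges. The algorithm accepts any order of merging, so we may take $\omega=O(\sqrt n)$.
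\end{proof}

\end{document}
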